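\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Counting Fuchsian Equations with Dihedral Monodromy by Means of
Dessins d'Enfants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill $\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\maketitle

\begin{abstract}
We give a closed formula for the number of second order Fuchsian equations
on $\PP^1$ whose projective monodromy group is dihedral of order $2N\ge6$,
for any number of singular points and any non-integral exponent
differences. As a function of $N$ this number is a linear combination of
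Jordan totients. For Lam\'e equations with any odd number of finite singular
points the count is read off from one explicit exponential, and we also
count these equations by their ordinary monodromy. The proofs enumerate the
associated dessins d'enfants.
\end{abstract}

\section{Introduction}

Consider a Fuchsian differential equation
\begin{equation}\label{eqn Fuchs}
\frac{d^2y}{dz^2}+a_1(z)\frac{dy}{dz}+a_2(z)y=0
\end{equation}
on $\PP^1$ with $k\ge3$ numbered singular points $z_1,\dots,z_k$, whose
exponent differences are given positive rational numbers
$\theta_1,\dots,\theta_k\notin\Z$. Neither the positions of the points nor
the accessory parameters are fixed. (If the projective monodromy is finite,
an integral exponent difference belongs to an apparent singularity, which
can be moved. This is why integers are excluded.) We call two equations
\emph{equivalent} if they differ by a M\"obius transformation of $z$
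respecting the numbering and by multiplication of $y$ with a function. For
$N\ge3$ let $L(\theta,N)$ be the number of equivalence classes whose
projective monodromy group is dihedral of order $2N$.

The case $\theta=(\frac12,\frac12,\frac12,n+\frac12)$ is the integral Lam\'e
equation. After work of Chiarellotto \cite{Chi} and Li\c{t}canu \cite{Lit}
on $n=1$, it was settled by Dahmen \cite{Dah}. With numbered points his
result reads
\[ L(\theta,N)=\tfrac12n(n+1)\bigl(J_2(N)-3J_1(N)\bigr), \]
where $J_j(N)=\sum_{d|N}\mu(N/d)d^j$ is Jordan's totient. The companion
formula for the ordinary monodromy group, conjectured by Dahmen and Beukers,
was proved by Chen, Kuo and Lin \cite{CKL} and by Wu \cite{Wu}. Chou, Wang
and Wu \cite{CWW} counted the Lam\'e equations with the other finite groups.
All these equations have four singular points. For more singular points
there are existence results \cite{Chou,GT}. The top degree terms of related
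counts of ribbon graphs, for generic perimeters and on certain walls, are
studied in \cite{DGY}.

Here we determine $L(\theta,N)$ for all $k$, $\theta$ and $N$. Theorems
\ref{thm dessins} and \ref{thm L} express it by a finite sum of residues of
explicit rational functions, and it follows that it is always a combination
of Jordan totients (corollary \ref{cor totients}). For even $k$ and
$\theta_i=n_i+\frac12$, the role of Dahmen's factor $\frac12n(n+1)$ is taken
by a polynomial of degree at most $k-3$ in the numbers $n_i(n_i+1)$ (theorem
\ref{thm leading}). In the last section we treat Lam\'e equations with any
odd number of finite singular points. There the formulas are much shorter,
and they extend both \cite{Dah} and \cite{CKL}. We do not consider the
tetrahedral, octahedral and icosahedral groups.

The passage to dessins is that of \cite{Chi,Lit,Dah}. Instead of listing the
shapes of the dessins, we add one singular point at a time. The tool for
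this, proposition \ref{prop key}, is a formal version of the equations which
Kazakov, Staudacher and Wynter \cite{KSW} derived by a saddle point argument
for dually weighted graphs; they also studied a model with one vertex of
large degree. We include a combinatorial proof. The resulting sums over
trees resemble those of \cite{BCGLS}.

\section{The Combinatorics}

By Klein's theorem, an equation counted by $L(\theta,N)$ has a quotient of
solutions $f$ for which $F=(f^N+2+f^{-N})/4$ is a rational function. It is a
Belyi cover with the ramification data of table \ref{table}, where $S$ is
the set of those $i$ for which $F(z_i)\ne\infty$.

\begin{table}[h!]
\centering
\begin{tabular}{c|c|c|l}
 & $z_i,\ i\in S$ & $z_i,\ i\notin S$ & \\ \hline
$0$ or $1$ & $2\theta_i$ & & all other points have multiplicity 2\\ \hline
$\infty$ & & $N\theta_i$ & $n_S$ other points, of multiplicity $N$
\end{tabular}
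\caption{Ramification data}\label{table}
\end{table}

Euler's formula gives $n_S=2-k+\sum_{i\in S}\theta_i$. We call
$S\subset\{1,\dots,k\}$ \emph{admissible} if $|S|$ is even and positive,
$\theta_i\in\frac12+\Z$ for $i\in S$, and $n_S\ge0$. The table requires that
$S$ is admissible and that $e_S|N$, where $e_S$ is the least common
denominator of the $\theta_i$ with $i\notin S$.

The dessin $F^{-1}([0,1])$ has black and white vertices. A cell with $2b$
sides is said to have \emph{valency} $b$. All dessins are connected and of
genus 0, and a \emph{map} is a dessin whose colouring has been forgotten.
For $N\ge1$ let $D(\theta,N)$ be the number of maps compatible with table
\ref{table} for some admissible $S$, with the $k$ special vertices and cells
numbered.

We write $\CT$ for the constant term of a Laurent series, and $[\,\cdot\,]$
for the extraction of a coefficient. Functions of $x$ are expanded at $x=0$.
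Let $u,g_1,g_2,\dots$ be variables and put
\[ Y(x)=\frac{x^{1/2}}{1-x},\qquad G(x)=\sum_{b\ge1}g_b(x^b+x^{-b}),\qquad
W=u^2Y^2+G, \]
\[ \kappa(x,x')=2Y(x/x')^2+2Y(xx')^2
=\frac{2xx'}{(x-x')^2}+\frac{2xx'}{(1-xx')^2}. \]
For $\alpha\in\frac12\Z$ we let
$W^\alpha=\sum_j\binom{\alpha}{j}(uY)^{2\alpha-2j}G^j$.

Let $S$ be any nonempty set of indices with $\theta_i\in\frac12+\Z$. A
\emph{diagram} on $S$ consists of the following data.
\begin{itemize}
\item For each $i\in S$ a group of nodes $(i,0),\dots,(i,\ell_i)$, with
$\ell_i\ge0$. We call $(i,0)$ the \emph{main} node and the others
\emph{auxiliary}.
\item A number $\alpha_\nu$ for each node $\nu$. These are positive integers
at the auxiliary nodes, and their sum over group $i$ is $\theta_i+1$.
\item A set of $|S|-1$ links between nodes, which becomes a tree on $S$ when
every group is collapsed to a point.
\end{itemize}
Let $\delta_\nu$ be the number of links at $\nu$, let
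$(\alpha)_\delta=\alpha(\alpha-1)\cdots(\alpha-\delta+1)$, and define
\begin{equation}\label{eqn Phi}
\Phi_S=\sum_{\text{diagrams}}\ \int\ \prod_{i\in S}
\frac{(-\theta_i)^{\ell_i-1}x_{(i,0)}^{\theta_i}}{4\,\ell_i!}
\prod_\nu\frac{(\alpha_\nu)_{\delta_\nu}}{\alpha_\nu}
W(x_\nu)^{\alpha_\nu-\delta_\nu}
\prod_{\text{links }\nu\nu'}\kappa(x_\nu,x_{\nu'}).
\end{equation}
The sign $\int$ means that the variables $x_\nu$ are eliminated in
lexicographic order, as follows. We multiply by $dx_\nu/x_\nu$. If $\nu$ is
main we take the residue at $1$. If $\nu$ is auxiliary we take the sum of
the residues at $0$ and at all remaining variables $x_{\nu'}$.

To see what this operation does, fix a monomial in $u$ and the $g_b$. Its
coefficient in the integrand is a linear combination of rational functions
which we call \emph{terms}. A term is a product of powers of the $x_\nu$, of
\emph{node factors} $Y(x_\nu)^a$ with $a\ne0$, and of one \emph{link factor}
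$Y(x_\nu x_{\nu'}^{\pm1})^2$ for each link of a forest. We also allow these
factors to be differentiated with $x\,d/dx$. A residue at $0$ or $1$ deletes
a node and a residue at $x_{\nu'}^{\pm1}$ contracts a link, so we again
obtain combinations of terms. In particular the poles in $x_\nu$ always lie
among $0,1,\infty,x_{\nu'}^{\pm1}$.

When $\nu=(i,0)$ is eliminated, $W^{\alpha_\nu-\delta_\nu}$ vanishes at $1$
to order at least $-2\alpha_\nu$. The order of the pole of the other factors
is bounded in terms of $|S|$ and the numbers $\alpha$ of the earlier groups.
By induction on $i$, only finitely many diagrams contribute to $\Phi_S$,
uniformly in the monomial.

\begin{theorem}\label{thm dessins}
For all $N\ge1$ we have
\[ D(\theta,N)=\sum_{\substack{S\ \mathrm{admissible}\\ e_S|N}}
[u^0g_N^{n_S}]\ \prod_{i\notin S}\frac{\partial}{\partial g_{N\theta_i}}\
\Phi_S. \]
\end{theorem}

The proof uses generating functions. We give weight $t_d$ to a black vertex
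of degree $d$, weight $t'_d$ to a white one, and weight $g_b$ to a cell of
valency $b$. Here $t_2=t_2'=1$, and $(t_1,t_1')$ is one of $(u,u)$, $(u,0)$,
$(0,u)$. The other weights are formal variables, which generate an ideal
$\m$. We write $\equiv$ for congruence modulo $\m$. To prove identities of
power series we may assume that almost all these variables vanish and that
$\m$ is nilpotent. Let $\mathcal A$ be the local ring which they then
generate over $\Q(u,x)$.

A dessin is a transitive triple $(\sigma_0,\sigma_1,\sigma_\infty)$ of
permutations of its edges with product $1$. A marked edge lies in one cycle
of each permutation, so it determines a black vertex, a white vertex and a
cell, which we call the \emph{roots}. Let $C_{d,e,b}$ count the dessins with
a marked edge for which these cycles have lengths $d,e,b$, using the weights
of all vertices and cells except the three roots. Put
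\[ C=\sum C_{d,e,b}\,\xi^{-d}\eta^{-e}x^b, \]
\begin{align*}
H(\xi)&=\sum_d(t_d\xi^d+H_d\xi^{-d}), & H_d&=\sum_{e,b}t'_eg_bC_{d,e,b},\\
K(\eta)&=\sum_e(t'_e\eta^e+K_e\eta^{-e}), & K_e&=\sum_{d,b}t_dg_bC_{d,e,b},\\
h(x)&=\sum_b(g_bx^{-b}+h_bx^b), & h_b&=\sum_{d,e}t_dt'_eC_{d,e,b}.
\end{align*}
Then $H\equiv\xi^2+t_1\xi$ and $K\equiv\eta^2+t_1'\eta$ are Laurent
polynomials.

\begin{proposition}\label{prop key}
The series $h$ lies in $\mathcal A$, and $\CT h^j=\CT K^j$ for all $j$.
There are $\xi_*,\eta_*\in\mathcal A$ with
\[ \xi_*\equiv\xi_0:=\frac{x(t_1'+t_1x)}{1-x^2},\qquad
\eta_*\equiv\eta_0:=\frac{x(t_1+t_1'x)}{1-x^2}, \]
such that $H(\xi_*)=K(\eta_*)=h$ and
\begin{equation}\label{eqn key}
\xi_*\eta_*=x\,h\,E(h),\qquad\text{where}\quad
E(c)=\exp\Bigl(-\sum_{j\ge1}\frac{\CT h^j}{jc^j}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. For $d,e,b\ge1$ the coefficient of $\xi^{-d}\eta^{-e}x^b$ is
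the same in $HC$, $KC$ and $hC$.}
Consider triples with product $1$ on a set with two marked elements $1,2$,
and let $\tau=(1\,2)$. We say that a triple has type $i\in\{0,\infty\}$ if
it is either a dessin with $1,2$ in one cycle of $\sigma_i$, or a disjoint
union of two dessins with one mark each. We claim that
\[ (\sigma_0,\sigma_1,\sigma_\infty)\mapsto
(\tau\sigma_0,\sigma_1,\sigma_\infty\tau) \]
maps type $0$ to type $\infty$. Every orbit of the image contains a mark. If
$\tau$ splits a cycle of $\sigma_0$ and joins two of $\sigma_\infty$, the
image is connected with Euler characteristic 2. If it splits a cycle of
both, the Euler characteristic becomes 4, so we get two spheres. If we start
from two spheres, it joins cycles of both and we get one sphere. This proves
the claim. The same argument works backwards, so we have a bijection.

Now require the cycles of $\tau\sigma_0,\sigma_1,\sigma_\infty$ through $1$
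to have lengths $d,e,b$, and give all other cycles of these three
permutations their weights. The sum over type $0$ is
\[ \sum_jt_jC_{d+j,e,b}+\sum_{j<d}H_jC_{d-j,e,b}. \]
The same sum, taken over the images, is
\[ \sum_jg_jC_{d,e,b+j}+\sum_{j<b}h_jC_{d,e,b-j}. \]
These are the coefficients in $HC$ and $hC$. The statement for $KC$ follows
by rotating the triple.

\emph{Step 2. Constant terms.}
Let $X=1+\sum t_dC_{d,e,b}\eta^{-e}x^b$, and let $\pi$ delete all monomials
containing a positive power of $\eta$ or a negative power of $x$. Then
$\pi(KX)=\pi(hX)$. For the monomials with $e,b\ge1$ this is step 1, and for
the others it is the definition of $K_e$ and $h_b$. The operators $\pi K$
and $\pi h$ act on different variables, so they commute and
$(\pi K)^jX=(\pi h)^jX$. Taking constant terms gives
$\CT((\pi K)^j1)=\CT((\pi h)^j1)$.

For $P=K$ or $h$ write $-\log(1-wP)=P_++P_-$, where $P_+$ is the part kept
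by $\pi$. Then $\pi((1-wP)e^{P_+})=\pi(e^{-P_-})=1$, which gives Baxter's
identity \cite{Bax}
\[ \sum_jw^j(\pi P)^j1=e^{P_+}. \]
The constant term on the right is $\exp(\sum_jw^j\CT P^j/j)$. Hence
$\CT K^j=\CT h^j$. These numbers lie in $\m$ and vanish for large $j$.

\emph{Step 3. The poles of $C$.}
Split the black root at all its corners in the root cell. The dessin falls
into a cyclic sequence of dessins, each having just one such corner. Then
split the piece containing the marked edge in the same way at its white
root. The degrees and valencies of the roots add up, so
\[ C=\frac{Q(\xi,\eta)}{(1-I(\xi))(1-I'(\eta))}. \]
Here $I$ counts the marked dessins whose black root has one corner in the
root cell, with the white root given its weight. The series $I'$ is the same
with the colours exchanged, and in $Q$ both root vertices have one corner in
the root cell. All other corners of these vertices lie in weighted cells, so
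$I,I',Q$ are polynomials in $\xi^{-1},\eta^{-1}$. Modulo $\m$ only paths
remain, so $I\equiv\xi_0/\xi$, $I'\equiv\eta_0/\eta$ and
$Q\equiv x/(\xi\eta)$.

The coefficients of these polynomials, and $h$, lie in $\mathcal A$. Indeed,
Euler's formula bounds the number of vertices of degree 1, so finitely many
shapes remain when the non-root vertices of degree 2 are erased. A chain of
edges bordering a weighted cell has bounded length. Any other chain can be
lengthened by two edges at will, which multiplies the weight by $x^2$.

By Hensel's lemma, $1-I$ is the product of $1-\xi_*/\xi$, with
$\xi_*\equiv\xi_0$, and a polynomial in $\xi^{-1}$ which is $\equiv1$ and
hence a unit. The same holds for $I'$. Therefore, for all large $d$,
\[ [\xi^{-d}]C=\xi_*^d\,\Gamma(\eta),\qquad
\Gamma=\sum_{e\ge1}\gamma_e\eta^{-e}=\frac{\gamma_1U}{\eta-\eta_*}, \]
where $\gamma_1\equiv x/\xi_0$ is a unit and
$U\in1+\eta^{-1}\m[\eta^{-1}]$.

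\emph{Step 4. Conclusion.}
For large $d$ the series $[\xi^{-d}]C$ is divisible by a high power of $x$.
So step 1 shows that $H(\xi_*)=h$, and that $\Pi=(K-h)\Gamma$ is a
polynomial in $\eta$. In particular $h$ is a unit, and by symmetry
$K(\eta_*)=h$. We have $\Pi(0)=\sum_et'_e\gamma_e$. Deleting a marked edge
whose white end has degree 1, and remembering its corner, gives
$C_{d+1,1,b+1}=\sum_et'_eC_{d,e,b}$. Hence $\xi_*\gamma_1=x\Pi(0)$, and
\[ 1-\frac Kh=\frac{\xi_*\eta_*}{xh}\cdot
\frac{\Pi(\eta)}{\Pi(0)}\Bigl(1-\frac\eta{\eta_*}\Bigr)\cdot U^{-1}. \]
An element of $\mathcal A((\eta))$ has at most one factorization into a unit
of $\mathcal A$, an element of $1+\eta\mathcal A[[\eta]]$ and an element of
$1+\eta^{-1}\m[\eta^{-1}]$. Splitting $\log(1-K/h)$ into its constant,
positive and negative parts gives such a factorization, whose first factor
is $E(h)$ by step 2. This proves (\ref{eqn key}).
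\end{proof}

\begin{proof}[Proof of theorem \ref{thm dessins}]
Take $t'=t$, so that $\xi_*=\eta_*\equiv ux/(1-x)$. Let $Z$ be the sum over
all maps of the product of all weights, divided by the number of
automorphisms. A dessin with a marked edge is the same as a map with a
marked oriented edge. So $H_d=d\,\partial Z/\partial t_d$ and
\[ h=\sum_bg_bx^{-b}+\Delta_xZ,\qquad\text{where}\quad
\Delta_x=\sum_b2b\,x^b\frac{\partial}{\partial g_b}. \]
For $t_3=t_4=\dots=0$ only paths and cycles remain. Then
$Z=\sum_b(u^2g_b/2+g_b^2/(4b))$ and $h=W$. Let $Z_S$ be the value of
$\prod_{i\in S}(\partial/\partial t_{2\theta_i})Z$ at $t_3=t_4=\dots=0$. A
map with $k\ge3$ numbered vertices and cells has no automorphisms, so it
suffices to prove that $Z_S=\Phi_S$. We do this for $|S|$ of either parity.

The residue of $\xi_*^{j-1}d\xi_*$ at $x=1$ is $-1$ for $j=0$ and is $0$ for
all other integers $j$. So for $\vartheta\in\frac12+\Z$ of either sign,
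proposition \ref{prop key} gives
\begin{equation}\label{eqn residue}
\frac{[\xi^{-2\vartheta}]H}{2\vartheta}
=\frac1{4\vartheta^2}\Res_{x=1}\xi_*^{2\vartheta}dh
=\frac1{4\vartheta^2}\Res_{x=1}\bigl(xhE(h)\bigr)^\vartheta dh.
\end{equation}
We expand the exponential and integrate by parts. The right hand side
becomes
\[ R_\vartheta(h):=\sum_{\ell\ge0}\frac{(-\vartheta)^{\ell-1}}{4\,\ell!}
\sum_\alpha\Bigl(\Res_{x=1}\frac{x^\vartheta h^{\alpha_0}}{\alpha_0}
\frac{dx}x\Bigr)\prod_{j=1}^\ell\CT\frac{h^{\alpha_j}}{\alpha_j}, \]
where $\alpha_1,\dots,\alpha_\ell$ are positive integers and
$\alpha_0+\dots+\alpha_\ell=\vartheta+1$. For $\vartheta>0$ we have shown
that $\partial Z/\partial t_{2\vartheta}=R_\vartheta(h)$. With $i=\max S$,
the chain rule now gives
\begin{equation}\label{eqn recursion}
Z_S=\sum R^{(r)}_{\theta_i}(W)
\bigl(\Delta_xZ_{S_1},\dots,\Delta_xZ_{S_r}\bigr).
\end{equation}
The sum is over the set partitions $\{S_1,\dots,S_r\}$ of
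$S\setminus\{i\}$, and $R^{(r)}$ is the $r$-th derivative with respect to
$h$, a multilinear form.

It remains to see that the $\Phi_S$ satisfy the same recursion. Since
$\Delta_{x'}W(x)$ is the Taylor series of $\kappa(x,x')$ at $x'=0$, the
operator $\Delta_{x'}$ attaches to a diagram, in all possible ways, one link
to a new node with variable $x'$. Each elimination is an integral over small
circles. If $x'$ is smaller still, the pole at $x'$ lies inside the circle
around $0$, the pole at $1/x'$ lies inside no circle, and the Taylor series
can be integrated termwise. So $\Delta_{x'}\Phi_{S_j}$ is computed by the
rule $\int$, with $x'$ counted among the remaining variables. Finally,
$R^{(r)}_{\theta_i}$ identifies the $r$ new nodes in all possible ways with
nodes of group $i$, and it supplies the factors which (\ref{eqn Phi})
prescribes for that group. Every diagram on $S$ arises exactly once, the
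$S_j$ being the components of its tree after removal of $i$.
\end{proof}

We now return to the differential equations.

\begin{theorem}\label{thm L}
For $N\ge3$ we have
\[ L(\theta,N)=\sum_{d|N}\mu(N/d)D(\theta,d), \]
with $D(\theta,d)$ given by theorem \ref{thm dessins}.
\end{theorem}

\begin{proof}
An \emph{axis} of an equation is a pair of lines in its solution space which
the monodromy group permutes transitively. Let $L'(d)$ be the number of
classes of equations with a chosen axis and projective monodromy group of
order $2d$. If $f$ is a suitably scaled quotient of solutions spanning the
two lines, this group consists of the maps $f\mapsto\zeta f^{\pm1}$ with
$\zeta^d=1$. For $d\ge3$ the axis is unique, so $L'(d)=L(\theta,d)$.

Let $N$ be any multiple of $d$. The quotients belonging to the axis for
which $F$ is single valued are the $\omega f^{\pm1}$ with $\omega^{2N}=1$.
So $F$ is determined up to $F\mapsto1-F$, which exchanges the colours. The
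function $f$ is locally injective away from the $z_i$, and at $z_i$ it is a
M\"obius transform of the $\theta_i$-th power of a local parameter. This
gives table \ref{table}. Conversely, a cover $F$ as in the table defines
$f$, and the Schwarzian derivative of $f$ defines an equation
(\ref{eqn Fuchs}). Since $S\ne\emptyset$, the pair $f=0,\infty$ is an axis.
Hence $D(\theta,N)=\sum_{d|N}L'(d)$ for all $N\ge1$, and we apply M\"obius
inversion.
\end{proof}

We put $J_j(N)=0$ if $N$ is not an integer.

\begin{corollary}\label{cor totients}
There are rational numbers $c_{S,j}$, depending only on $\theta$, such that
for all $N\ge3$
\[ L(\theta,N)=\sum_{S\ \mathrm{admissible}}\ \sum_{j=0}^{|S|-2}
c_{S,j}\,J_j(N/e_S). \]
\end{corollary}

\begin{proof}
We must show that on the positive multiples of $e_S$ the summand for $S$ in
theorem \ref{thm dessins} is a polynomial in $N$ of degree at most $|S|-2$.
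It is obtained by applying $\int$ to a fixed combination of terms, in which
$x_\nu$ has exponent $r_\nu N$, plus $\theta_i$ if $\nu=(i,0)$. Here the
$r_\nu$ do not depend on $N$.

Consider the elimination of an auxiliary node $\nu$. All its node and link
factors vanish at $x_\nu=0$ and $x_\nu=\infty$. If it has no such factors,
the result is $1$ for $r_\nu=0$ and $0$ otherwise, and we call the step
\emph{trivial}. Suppose it has some. If $r_\nu\ge0$ there is no pole at $0$.
If $r_\nu<0$ there is none at $\infty$, and we take instead minus the sum of
the residues at $1$ and at the $1/x_{\nu'}$. So only residues at $1$ and at
$x_{\nu'}^{\pm1}$ are needed. They produce terms of the same kind, with
coefficients polynomial in $N$.

To bound the degree, give \emph{order} $a+j$ to the $j$-th derivative of
$Y^a$ and order 1 to $N$. A factor has a pole of at most its order, and a
residue at a pole of order $a$ differentiates the other factors at most
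$a-1$ times. So every nontrivial step lowers the total order by at least
one. As we take the coefficient of $u^0$, the initial total order is
$2(|S|-1)$.

Call a component of the forest \emph{anchored} if it carries a node factor.
This holds for all components with a main node. Contracting a link keeps a
component anchored, and a residue at $1$ gives a node factor to every
neighbour. So no trivial step occurs in an anchored component. In any other
component there are only contractions, followed by one trivial step. The
number of nodes is $|S|-1$ plus the number of components. Hence, if there
are $c$ anchored components at the start, there are $|S|-1+c$ nontrivial
steps. The degree in $N$ is therefore at most $|S|-1-c\le|S|-2$.
\end{proof}

\section{The Leading Coefficient}

Let $k\ge4$ be even and let $\theta_i=n_i+\frac12$ with integers $n_i\ge0$.
For series $f_1,\dots,f_k$ in descending odd powers of $c^{1/2}$ we put
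\begin{multline*}
\langle f_1,\dots,f_k\rangle=[u^0]\sum_T\Res_{w_k=0}\cdots\Res_{w_1=0}\
\prod_if_i^{(\delta_i-1)}\Bigl(\frac{u^2}{w_i^2}+2\cosh w_i\Bigr)\\
\times\prod_{ij\in T}\Bigl(\frac2{(w_i-w_j)^2}+\frac2{(w_i+w_j)^2}\Bigr).
\end{multline*}
Here $T$ runs over the trees on $\{1,\dots,k\}$, $\delta_i$ is the degree of
$i$ in $T$, and $c^{1/2}=u/w_i+\cdots$ is expanded in descending powers of
$u$. For $j=(j_1,\dots,j_k)\in\Z_{\ge0}^k$ let $|j|=\sum j_i$, and let
$A(j)\in\Q$ be the value of the bracket for
$f_i=(c-2)^{j_i+1/2}/(4j_i+2)$.

\begin{theorem}\label{thm leading}
For fixed $\theta$ we have $L(\theta,N)=V\,J_{k-2}(N)+O(N^{k-3})$, where
\[ V=\sum_{k/2-1\le|j|\le k-3}A(j)\prod_{i=1}^k\binom{n_i+j_i}{2j_i}. \]
In particular $V$ is a polynomial of degree at most $k-3$ in the numbers
$n_i(n_i+1)$. Moreover $A(j)=1$ if $|j|=k/2-1$.
\end{theorem}

\begin{proof}
Let $S=\{1,\dots,k\}$. By corollary \ref{cor totients} we have to find the
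coefficient $V$ of $N^{k-2}$ in $[u^0]\Phi_S$, with $g_b=0$ for $b\ne N$. By
homogeneity we may put $g_N=1$. The preceding proof shows that only terms
with one anchored component contribute. Two nodes of one group never lie in
the same component. So in such a term all links join main nodes, and each
auxiliary node contributes $\CT G^{\alpha_\nu}/\alpha_\nu$. We sum over the
auxiliary nodes by means of
\[ c\exp\Bigl(-\sum_{j\ge1}\frac{\CT(x+x^{-1})^j}{jc^j}\Bigr)
=\frac{c+\sqrt{c^2-4}}2=:\zeta. \]
Then we substitute $x_{(i,0)}=e^{-w_i/N}$ and use $Y(e^{-w/N})\sim N/w$. The
result is
\begin{equation}\label{eqn V}
V=\Bigl\langle\frac{\zeta^{\theta_1}}{4\theta_1},\dots,
\frac{\zeta^{\theta_k}}{4\theta_k}\Bigr\rangle.
\end{equation}

The definition of $\Phi_S$, its recursion (\ref{eqn recursion}) and the
derivation of (\ref{eqn V}) remain valid if some $\theta_i$ are negative. We
claim that $\Phi_{S'}$ is independent of the $g_b$ whenever $S'$ contains a
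negative $\theta_i$, and that it vanishes if moreover $|S'|\ge3$. If only
the last one, $\theta_i$, is negative, then by (\ref{eqn residue})
$\Phi_{S'}$ is a derivative of order $|S'|-1$ of
$t_{-2\theta_i}/(2\theta_i)$. Otherwise, by induction, every summand of the
recursion has an argument $\Delta_x\Phi_{S_j}=0$. This proves the claim.

So the bracket (\ref{eqn V}) vanishes as soon as one or more $\theta_i$
change sign. By multilinearity we may replace its entries by
\[ \frac{\zeta^{\theta_i}-\zeta^{-\theta_i}}{4\theta_i}
=\sum_{j=0}^{n_i}\binom{n_i+j}{2j}\frac{(c-2)^{j+1/2}}{4j+2}. \]
This identity is the expansion of $\sinh((2n_i+1)v)$ in powers of $\sinh v$,
with $\zeta=e^{2v}$. We obtain the formula for $V$, with the sum taken over
all $j$.

In the definition of $A(j)$, the coefficient of $u^0$ is a combination of
products of $n'=|j|+2-k/2$ factors $2\cosh w_i-2$ with homogeneous functions
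of degree $2-2k$. The residues select the part of degree $-k$. Hence
$A(j)=0$ unless $n'\ge1$ and $2n'\le k-2$, which is the stated range.

Finally let $|j|=k/2-1$ and take $n_i=j_i$, so that $V=A(j)$. The maps
belonging to $S$ have one cell. There are $(k-2)!$ plane trees with $k$
numbered vertices of given degrees, and $\binom{N-1}{k-2}$ ways to subdivide
such a tree into $N$ edges. So $V=1$.
\end{proof}

For example, let $k=6$. Counting the maps with two cells gives $V=20,13,9$
when the nonzero $n_i$ are $(3)$, $(2,1)$, $(1,1,1)$ respectively. So the
corresponding values of $A$ are $15,9,6$. Together with $A(j)=1$ for $|j|=2$
they determine $V$ for all $n_1,\dots,n_6$.

\section{Lam\'e Equations}

Let $m\ge3$ be odd and $n\ge1$. We consider the equations
\begin{equation}\label{eqn Lame}
p(z)\frac{d^2y}{dz^2}+\frac12p'(z)\frac{dy}{dz}-q(z)y=0
\end{equation}
with polynomials $p=4z^m+\cdots$ and $q=n(n+m-2)z^{m-2}+\cdots$, where $p$
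has simple roots. We take them modulo affine changes of $z$, and as in
\cite{Dah} the roots are not numbered. The exponent differences are
$\frac12$ at the roots of $p$ and $\vartheta=n+m/2-1$ at $\infty$. Every
equation (\ref{eqn Fuchs}) with these exponent differences can be brought
into this form, uniquely up to affine changes. For $m=3$ we have the
integral Lam\'e equation of index $n$.

Give $u$ degree 1 and every $g_b$ degree 2, and put
\[ \Lambda=-\CT\log(1-G)+\sum_{a\ge1}\frac{u^a}a\sum_{r\in\Z}
\binom{|r|+a/2-1}{a-1}[x^r](1-G)^{-a/2}. \]
For positive $\vartheta\in\frac12+\Z$, let $Z_\vartheta(u,g_1,g_2,\dots)$ be
the homogeneous part of degree $2\vartheta+2$ of
$-e^{-\vartheta\Lambda}/(2\vartheta^2)$. With Euler's function $\phi$, put
\[ \widetilde Z_\vartheta=Z_\vartheta+
\sum_{r|2\vartheta,\ r>1}\frac{\phi(r)}r\sum_{b\ge1}g_{rb}
\frac{\partial Z_{\vartheta/r}}{\partial g_b}(u^r,g_1^r,g_2^r,\dots). \]

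\begin{theorem}\label{thm Lame}
For $N\ge3$ the number of equations (\ref{eqn Lame}) whose projective
monodromy group is dihedral of order $2N$ equals
\[ \sum_{d|N}\mu(N/d)\sum_{j\ge0}
[u^{m-2j}g_{d/2}^{2j}\,g_d^{n-j}]\,\widetilde Z_\vartheta, \]
where only $j=0$ occurs for odd $d$.
\end{theorem}

\begin{proof}
We first show that $Z_\vartheta$ is the value of
$\partial Z/\partial t_{2\vartheta}$ at $t_3=t_4=\dots=0$. Then $h=W$, and
$w=W^{1/2}$ has a simple pole at $x=1$. Let $x(w)$ be the inverse series,
and let $\xi(w)=w+O(1)$ be the solution of $H(\xi)=w^2$ in descending powers
of $w$. Lagrange inversion and proposition \ref{prop key} give
\begin{equation}\label{eqn Lagrange}
\frac{H_{2\vartheta}}{2\vartheta}=-\frac1{2\vartheta^2}[w^{-2\vartheta-2}]
\Bigl(\frac{\xi(w)^2}{w^2}\Bigr)^\vartheta,\qquad
\frac{\xi(w)^2}{w^2}=x(w)E(w^2).
\end{equation}
The coefficient of $w^{-l}$ in $-\log x(w)$ is
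$-\frac1l\Res_{x=1}W^{l/2}dx/x$. It vanishes for even $l$, because
$W(1/x)=W(x)$. For odd $l=a+2j$ we use
\[ \frac1l\binom{l/2}j=\frac1a\binom{a/2+j-1}j,\qquad
-\Res_{x=1}x^rY^a\frac{dx}x=\binom{r+a/2-1}{a-1}\quad(a\ge1). \]
The last expression is even in $r$, so we obtain the terms of $\Lambda$ with
odd $a$. For even $a\ge2$ and $r\ge0$ the same binomial coefficient equals
$\CT(x^r+x^{-r})Y^a$. Hence $-\log E(w^2)=\sum_l\CT W^l/(lw^{2l})$ gives the
remaining terms. So the coefficient of $w^{-l}$ in $-\log(\xi^2/w^2)$ is the
part of degree $l$ of $\Lambda$, as required.

Thus $Z_\vartheta$ counts the maps with a distinguished vertex of degree
$2\vartheta$ and all other degrees at most 2, each divided by its number of
automorphisms. We remove this division by the quotient method of Liskovets
\cite{Lis}. The automorphism group is cyclic, of odd order dividing
$2\vartheta$. If it has a subgroup of order $r>1$, the second fixed point of
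this subgroup is the centre of a cell, of valency $rb$ say. Passing to the
quotient is a bijection onto the maps of the same kind for $\vartheta/r$
with a marked cell of valency $b$, and it divides the number of
automorphisms by $r$. As the subgroup has $\phi(r)$ generators,
$\widetilde Z_\vartheta$ counts every map exactly once.

The proof of theorem \ref{thm L} also applies without the numbering. The
point $\infty$ must be a vertex, since otherwise the map is a path and there
are at most three singular points. An even number $2j$ of the roots of $p$
are cells of valency $N/2$, the others are vertices of degree 1, and
$n_S=n-j$. This gives the formula.
\end{proof}

Let $B_m(n,N)=[u^mg_N^n]Z_\vartheta$. If $N$ is odd and $\gcd(m,n-1,N)=1$,
the number in theorem \ref{thm Lame} is simply
$\sum_{d|N}\mu(N/d)B_m(n,d)$. Substituting $g_N=s/(1+s^2)$ and rescaling $u$
by $\sqrt{1+s^2}$, we find
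\begin{equation}\label{eqn B}
\begin{split}
B_m(n,N)&=-\frac1{2\vartheta^2}[u^ms^n]\,(1-s^2)
\exp\Bigl(-\vartheta\sum_{a\ge1}\lambda_a\frac{u^a}a\Bigr),\\
\lambda_a&=\sum_{r\in\Z}\binom{N|r|+a/2-1}{a-1}
[x^r]\bigl((1-sx)(1-s/x)\bigr)^{-a/2}.
\end{split}
\end{equation}
With $\rho=(1-s)^2/s$, the first five values of $s^{a/2}\lambda_a$ are
\[ \rho^{-1/2},\qquad\frac{2N}{\rho\sqrt{\rho(\rho+4)}},\qquad
\frac{12N^2-\rho}{8\rho^{5/2}},\qquad
-\frac13\frac d{d\rho}\frac{N^3(\rho+6)-N\rho}{\rho^2\sqrt{\rho(\rho+4)}}, \]
\[ \frac{35N^4}{8\rho^{9/2}}+\frac{10N^4-25N^2}{48\rho^{7/2}}
+\frac3{128\rho^{5/2}}. \]
Taking coefficients gives $B_3(n,N)=n(n+1)(N-1)(N-2)/12$. This is the main
term of Dahmen's count of dessins, and his correction $\frac23\varepsilon$
is the summand $r=3$ of $\widetilde Z_\vartheta$. In the next case we get,
with $P=(n+1)(n+2)$,
\begin{multline*}
B_5(n,N)=\frac{(N-1)(N-2)}{23040}\Bigl(4P(P-2)(P-4)N^2+16P^2(P-2)\\
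-\bigl(16P^3-62P^2+30P+15+15(-1)^n(2n+3)\bigr)N\Bigr).
\end{multline*}
The sign $(-1)^n$ shows that the polynomiality in theorem \ref{thm leading}
does not extend to the lower coefficients.

We end with the ordinary monodromy group. Define $B_m^*(n,N)$ by
(\ref{eqn B}) with $N/2$ in place of $N$, where for odd $N$ the sum in
$\lambda_a$ is restricted to $r\equiv an\pmod2$.

\begin{theorem}\label{thm ordinary}
Let $N\ge3$. Count each equation (\ref{eqn Lame}) with the inverse of its
number of affine symmetries. Then the number of equations whose monodromy
group is dihedral of order $2N$ equals
\[ \sum_{d|N}\mu(N/d)B_m^*(n,d). \]
If $\gcd(m,n-1,N)=1$, these equations have no nontrivial symmetries.
\end{theorem}

\begin{proof}
Take a map counted by $B_m(n,M)$ and write $f=y_1/y_2$. The local monodromy
at a root $z_i$ of $p$ has eigenvalues $\pm1$ and exchanges the lines
spanned by $y_1$ and $y_2$. Its eigenvector for $-1$ is the solution
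$y_1-\omega_iy_2$ vanishing at $z_i$, where $\omega_i=f(z_i)$. So it maps
$y_1\mapsto\omega_iy_2$ and $y_2\mapsto\omega_i^{-1}y_1$. Here
$\omega_i^M=\pm1$ according to the colour of $z_i$. The monodromy group is
therefore dihedral of order $2d$, where $d$ is the order of the group
generated by the $\omega_i/\omega_j$.

It follows that these maps correspond to the equations with $d|2M$, together
with an axis whose lines are exchanged by every local monodromy. We have
$d|M$ exactly when all vertices of degree 1 have the same colour. If the
monodromy group is dihedral of order $2d\ge6$, there is exactly one such
axis, formed by the eigenlines of the rotations. A symmetry of order $r>1$
fixes one cell, so $r$ divides $m$, $n-1$ and $M$. For even $N$ we take
$M=N/2$, and for odd $N$ we take $M=N$. By M\"obius inversion it remains to
show that for odd $N$ the maps whose vertices of degree 1 all have the same
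colour are counted by $B_m^*(n,N)$.

Colour the vertex $\infty$ black. The white degrees add up to $nN$, so the
vertices of degree 1 are black for even $n$ and white for odd $n$.
Accordingly we apply proposition \ref{prop key} with $(t_1,t_1')=(u,0)$ or
$(0,u)$, and with $g_N$ as the only nonzero formal variable. Counting paths
and cycles gives
\[ h=u^2Y(x^2)^2+g_N(x^N+x^{-N}). \]
Also $\xi_0(-x)=(-1)^n\xi_0(x)$ and $\eta_0(-x)=-(-1)^n\eta_0(x)$. The first
formula of (\ref{eqn Lagrange}) is unchanged.

Let $x_\pm(w)$ be the solutions of $h=w^2$ near $\pm1$ for which
$\xi_0\sim w$. Then $\xi_*(x_\pm)=\xi(w)$, while $\eta_\pm=\eta_*(x_\pm)$
are the two solutions $\pm w+O(1)$ of $K=w^2$. So
\[ 1-\frac K{w^2}=-\frac{\eta_+\eta_-}{w^2}\Bigl(1-\frac\eta{\eta_+}\Bigr)
\Bigl(1-\frac\eta{\eta_-}\Bigr)U', \]
where $U'\equiv1$ is a polynomial in $\eta^{-1}$ with constant term 1. As in
step 4 this gives $-\eta_+\eta_-=w^2E(w^2)$. Multiplying the equations
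(\ref{eqn key}) at $x_+$ and $x_-$, we obtain
\[ \xi(w)^2/w^2=-x_+x_-E(w^2). \]

As a function of $x^2$, the series $h$ is $W$ with $N/2$ in place of $N$, so
we can repeat the computation of $\Lambda$. The terms with even $a$ come
from $-\log E$, and now only even $r$ contribute. The series $-\log x_+$
gives one half of the terms with odd $a$. The series $-\log(-x_-)$ arises
from it by $(u,g_N)\mapsto((-1)^nu,-g_N)$, which multiplies these terms by
$(-1)^{n+r}$. Exactly the terms with $r\equiv an\pmod2$ remain.
\end{proof}

For $m=3$ and odd $N$ we find
\[ B_3^*(n,N)=\frac{n(n+1)}{48}N^2-\frac12\binom{\lfloor n/2\rfloor+1}2N
+\text{a constant depending on $n$}. \]
Together with the value of $B_3$ this gives the formula of \cite{CKL,Wu},
apart from the term $\frac23\varepsilon$ which accounts for the symmetries.

\end{document}
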